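\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Higher Fano homogeneous spaces via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of rational homogeneous spaces of Picard rank $1$ with positive second Chern character, and of those with positive second and third Chern characters. Both classifications are due to Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon, Taylor and Viswanathan. We deduce them from one elementary identity for power sums of roots, without using families of rational curves. The first list needs one correction: it must include the adjoint variety $F_4/P^1$.
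\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex projective manifold is Fano when its first Chern class is positive, and it is then covered by rational curves. De Jong and Starr proposed to require positivity of the second Chern character as well. They showed that, under a mild extra hypothesis, such a manifold is covered by rational surfaces \cite{dJS06,dJS07}. Their condition is the second in the following sequence.

\begin{defn}[\cite{ABC}]
A Fano manifold $X$ satisfies $\F_r$ if $\ch_i(X)\cdot Z>0$ for all $1\le i\le r$ and all $i$-dimensional subvarieties $Z\subset X$. Here $\ch_i(X)=\ch_i(T_X)$.
\end{defn}

Projective spaces and quadrics are the first examples. With $H$ the hyperplane class, the Euler and normal bundle sequences give
\begin{equation}\label{eq:PQ}
\ch_r(\PP^n)=\frac{n+1}{r!}H^r,\qquad \ch_r(Q^n)=\frac{n+2-2^r}{r!}H^r .
\end{equation}
Grassmannians were examined in \cite{dJS06}, and their orthogonal and symplectic analogues by Araujo and Castravet \cite{AC12,AC13}. Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon, Taylor and Viswanathan then treated all rational homogeneous spaces of Picard rank $1$. The purpose of this paper is to give a simpler proof of their two main results \cite[Theorems 1.3 and 1.4]{ABC}, in the following form. The notation is recalled in Section~\ref{sec:background}.

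\begin{thm}\label{thm:F2}
A rational homogeneous space of Picard rank $1$ satisfies $\F_2$ if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[-] $A_n/P^k$, with $k\in\{1,n\}$ or $n\in\{2k-1,2k\}$;
\item[-] $B_n/P^k$, with $k\in\{1,n\}$, or with $2\le k\le n-1$ and $2n=3k+1$;
\item[-] $C_n/P^k$, with $k\in\{1,n\}$, or with $2\le k\le n-1$ and $2n=3k-2$;
\item[-] $D_n/P^k$, with $k\in\{1,n-1,n\}$, or with $2\le k\le n-2$ and $2n=3k+2$;
\item[-] $E_n/P^k$, with $n\in\{6,7,8\}$ and $k\in\{1,2,n\}$;
\item[-] $F_4/P^1$, $F_4/P^4$, $G_2/P^1$, $G_2/P^2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:F3}
A rational homogeneous space of Picard rank $1$ and dimension $n\ge3$ satisfies $\F_3$ if and only if it is $\PP^n$, or it is a quadric $Q^n$ with $n\ge7$.
\end{thm}

Theorem~\ref{thm:F2} differs from the original statement in one entry. The space $F_4/P^1$ is excluded in \cite{ABC}, and again when the list is reproduced in \cite[Theorem 4.1]{AC23}. In fact $\ch_2(F_4/P^1)=H^2$, with $H$ the ample generator of the Picard group. Remark~\ref{rem:F4} checks this independently of the rest of the proof and locates the error. After the correction, the exceptional part of the list has a uniform description: it consists of the end nodes of the Dynkin diagrams.

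\medskip

The proof in \cite{ABC} goes through the minimal family $H_x$ of rational curves through a point. It uses the Grothendieck--Riemann--Roch computation of $\ch(H_x)$ and the classification of the polarized pairs $(H_x,L_x)$ in \cite{AC12}, together with the description of $H_x$ by Landsberg and Manivel \cite{LM03}. It also uses the earlier results in classical type, Coskun's results on restrictions of Schubert classes, and known Chern classes of $E_6/P^6$ and $G_2/P^2$.

We need none of these. The class $r!\ch_r(G/P^k)$ is a sum of $r$-th powers of roots, and its degree on a Schubert variety is obtained by applying divided differences. The first operator to be applied is always $\pd_k$. Since the reflection $s_k$ permutes the positive roots other than $\alpha_k$, its effect can be written down at once (Lemma~\ref{lem:key}). This gives one formula for $\ch_2$ on all Schubert surfaces and one for $\ch_3$ on all Schubert threefolds, valid in every type and for long and short roots alike. What remains is to substitute numbers read from the Dynkin diagram.

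The ingredients are classical \cite{BH,BGG,Dem}, and the proof of Lemma~\ref{lem:key} imitates the usual proof that the half-sum of the positive roots takes the value $1$ on simple coroots. When $\alpha_k$ is long, our formulas are the root-theoretic counterpart of those in \cite[Proposition 1.3]{AC12}. In that case the varieties $Y_j$ of Section~\ref{sec:chern} are the factors of $H_x$ found in \cite{LM03}, and the criterion of Proposition~\ref{prop:ch2} is the condition of Araujo and Castravet that $-2K_{H_x}-dL_x$ be ample. The further result \cite[Theorem 1.5]{ABC}, on Fano manifolds of large index, rests on the separate classification in \cite{AC13} and is not considered here.

\medskip

All varieties are complex. Section~\ref{sec:background} fixes notation and states the three standard facts that we use. Section~\ref{sec:chern} derives the formulas for $\ch_2$ and $\ch_3$. Theorems~\ref{thm:F2} and~\ref{thm:F3} are proved in Section~\ref{sec:classical} for the classical types and in Section~\ref{sec:exceptional} for the exceptional types.

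\section{Background on homogeneous spaces}\label{sec:background}

\subsection{Roots and divided differences}
Let $G$ be a simply connected simple group of rank $n$, with positive roots $\Phi^+$ and Weyl group $W$. The simple roots $\alpha_i$ and simple reflections $s_i$ are numbered as in \cite{Bou}. In simply laced types every root is called long. Let $B$ be the Borel subgroup whose roots are the negative ones, and let $P^k\supset B$ be the maximal parabolic subgroup attached to the node $k$. The rational homogeneous spaces of Picard rank $1$ are the Fano manifolds $X=G/P^k$.

Let $R$ be the symmetric algebra over $\Q$ of the weight lattice. The \emph{divided differences} are the operators
\[
\pd_i f=\frac{f-s_if}{\alpha_i},\qquad f\in R.
\]
For a weight $u$, the element $\pd_iu$ is the integer $\langle u,\alpha_i^\vee\rangle$, and $s_iu=u-(\pd_iu)\alpha_i$. Hence, for weights $u$ and $v$,
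\begin{equation}\label{eq:leibniz}
\pd_l\pd_j(uv)=(\pd_ju)(\pd_lv)+(\pd_lu)(\pd_jv)-(\pd_l\alpha_j)(\pd_ju)(\pd_jv).
\end{equation}

\subsection{Schubert varieties}
The $r$-dimensional Schubert varieties $X(w)\subset X$, $r\geq 1$, are indexed by the elements $w\in W$ of length $r$ all of whose reduced words end in $s_k$. So the Schubert line is $X(s_k)$, and the Schubert surfaces are the $X(s_js_k)$ with $j$ a neighbor of $k$ in the Dynkin diagram. For such a $j$, the word $s_ls_js_k$ indexes a Schubert threefold if $l$ is another neighbor of $k$, if $l\ne k$ is a neighbor of $j$, or if $l=k$ and the edge between $j$ and $k$ is multiple. Indeed, in these cases no braid relation can be applied to the last letter.

Let $\Phi_X$ be the set of positive roots in which $\alpha_k$ has nonzero coefficient, and put
\[
p_r=\sum_{\beta\in\Phi_X}\beta^r\in R .
\]
Sending a weight $u$ to the first Chern class of $G\times^B\mathbb{C}_u$ defines a ring homomorphism $c\colon R\to H^*(G/B,\Q)$. We use the following facts.
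\begin{enumerate}
\item The pullback of $T_X$ to $G/B$ has Chern roots $c(\beta)$, $\beta\in\Phi_X$ \cite{BH}.
\item If $f\in R$ is homogeneous of degree $r$ and $w=s_{i_1}\cdots s_{i_r}$ is reduced, then the degree of $c(f)$ on $\overline{BwB}/B$ is $\pd_{i_1}\cdots\pd_{i_r}f$ \cite{BGG,Dem}.
\item The class of a subvariety of $X$ is a nonzero combination of Schubert classes with nonnegative coefficients. (Each coefficient is an intersection number with a general translate of the dual Schubert variety, so this follows from \cite{Kle}.)
\end{enumerate}
By (3), positivity of $\ch_r(X)$ can be tested on Schubert varieties. Since $\overline{BwB}/B$ maps birationally onto $X(w)$, facts (1) and (2) give
\begin{equation}\label{eq:degree}
r!\,\ch_r(X)\cdot X(s_{i_1}\cdots s_{i_r})=\pd_{i_1}\cdots\pd_{i_r}p_r .
\end{equation}

\section{Chern characters of homogeneous spaces}\label{sec:chern}

Fix $X=G/P^k$ and write $\alpha=\alpha_k$. Removing the node $k$ cuts the Dynkin diagram into \emph{branches}, one for each neighbor of $k$. Every root $\beta\in\Phi^+\setminus\Phi_X$ is supported on a single branch. For such a root put $x_\beta=-\pd_k\beta$. If $\beta$ lies on the branch of the neighbor $j$, then $x_\beta$ is the coefficient of $\alpha_j$ in $\beta$ multiplied by the positive integer $-\pd_k\alpha_j$. Let
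\[
\Psi=\{\beta\in\Phi^+\setminus\Phi_X \mid x_\beta>0\}.
\]

\begin{lem}\label{lem:key}
For every $r\ge1$,
\[
\pd_kp_r=\big(1-(-1)^r\big)\alpha^{r-1}+\sum_{\beta\in\Psi}\frac{(\beta+x_\beta\alpha)^r-\beta^r}{\alpha}.
\]
\end{lem}

\begin{proof}
Write
\[
p_r=\sum_{\beta\in\Phi^+\setminus\{\alpha\}}\beta^r+\alpha^r-\sum_{\beta\in\Phi^+\setminus\Phi_X}\beta^r .
\]
The reflection $s_k$ permutes $\Phi^+\setminus\{\alpha\}$, so $\pd_k$ kills the first sum. For the other terms use $s_k\alpha=-\alpha$ and $s_k\beta=\beta+x_\beta\alpha$.
\end{proof}

\subsection{The second Chern character}
For a neighbor $j$ of $k$, define the integers
\[
m_j=-\pd_j\alpha,\qquad h_j=\sum_{\beta\in\Psi}x_\beta\,\pd_j\beta,\qquad d=\sum_{\beta\in\Psi}x_\beta^2,\qquad \delta_j=\delta_j(X)=2h_j-m_jd .
\]
Only roots on the branch of $j$ contribute to $h_j$.

\begin{prop}\label{prop:ch2}
We have $2\ch_2(X)\cdot X(s_js_k)=\delta_j$. Thus $X$ satisfies $\F_2$ if and only if $\delta_j>0$ for every neighbor $j$ of $k$.
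\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, $\pd_kp_2=\sum_\Psi(2x_\beta\beta+x_\beta^2\alpha)$. Apply $\pd_j$ and use \eqref{eq:degree}.
\end{proof}

Let $Y_j$ be the homogeneous space given by the branch of $j$, with the node $j$ marked. Then $\Psi$ is the disjoint union of the sets $\Phi_{Y_j}$. If $\alpha$ is long, then $x_\beta=1$ for all $\beta\in\Psi$. By \eqref{eq:degree} for the Schubert line of $Y_j$, we obtain
\begin{equation}\label{eq:long}
d=\sum_j\dim Y_j,\qquad h_j=\text{the Fano index of }Y_j\qquad(\alpha\text{ long}).
\end{equation}
The dimensions and indices needed below are well known. They can also be recovered here: dimensions by counting roots, and indices recursively, since for $\alpha$ long the case $r=1$ of Lemma~\ref{lem:key} says that $X$ has index $d+2$.

\subsection{The third Chern character}
Given a Schubert threefold $X(s_ls_js_k)$, write $[u,v]=\pd_l\pd_j(uv)$ for the bilinear form \eqref{eq:leibniz}. The case $r=3$ of Lemma~\ref{lem:key} gives
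\begin{equation}\label{eq:ch3}
6\ch_3(X)\cdot X(s_ls_js_k)=2[\alpha,\alpha]+\sum_{\beta\in\Psi}\Big(3x_\beta[\beta,\beta]+3x_\beta^2[\alpha,\beta]+x_\beta^3[\alpha,\alpha]\Big).
\end{equation}
We evaluate this in two situations where $k$ is an end node, with unique neighbor $j$.

\begin{lem}\label{lem:simple}
Suppose that $\alpha$ is long and that the end node $k$ is joined to $j$ by a simple edge. Let $l\neq k$ be a neighbor of $j$, and put $\mu=-\pd_l\alpha_j$. Then
\[
6\ch_3(X)\cdot X(s_ls_js_k)=3\delta_l(Y_j)+\mu\,(d+2-3h_j).
\]
\end{lem}

\begin{proof}
Here $\Psi=\Phi_{Y_j}$ has $d$ elements, all with $x_\beta=1$. By \eqref{eq:degree} and Proposition~\ref{prop:ch2} for $Y_j$, we have $\sum_\Psi[\beta,\beta]=\delta_l(Y_j)$. From $\pd_j\alpha=-1$ and $\pd_l\alpha=0$ we get $[\alpha,\alpha]=\mu$ and $[\alpha,\beta]=-\pd_l\beta-\mu\,\pd_j\beta$. As $s_l$ permutes $\Psi$, the sum $\sum_\Psi\pd_l\beta$ vanishes, so $\sum_\Psi[\alpha,\beta]=-\mu h_j$. Substitute in \eqref{eq:ch3}.
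\end{proof}

\begin{lem}\label{lem:multiple}
If the end node $k$ is joined to $j$ by a multiple edge, we have the following values.
\[
\begin{array}{c|cccc}
X& B_n/P^n& C_n/P^n& G_2/P^1& G_2/P^2\\ \hline
\delta_j&4&2&3&1\\
6\ch_3(X)\cdot X(s_ks_js_k)&12-4n&-n-4&-2&-6
\end{array}
\]
All these spaces satisfy $\F_2$, and only $B_2/P^2\cong\PP^3$ satisfies $\F_3$.
\end{lem}

\begin{proof}
Put $m=m_j$, $x=-\pd_k\alpha_j$ and $e=mx$. In the four cases $(m,x)$ is $(1,2)$, $(2,1)$, $(1,3)$, $(3,1)$. The only branch has type $A_{n-1}$, with $j$ at one end. So $\Psi$ consists of $n-1$ roots, all with $x_\beta=x$, and $y=\pd_j\beta$ equals $2$ for $\beta=\alpha_j$ and $1$ for the others. Hence $h_j=nx$, $d=(n-1)x^2$ and $\delta_j=x(2n-e(n-1))$.

With $l=k$, formula \eqref{eq:leibniz} gives
\[
[\beta,\beta]=x(y^2-2y),\qquad[\alpha,\beta]=e+(2-e)y,\qquad[\alpha,\alpha]=m(e-4).
\]
The term of $\beta$ in \eqref{eq:ch3} is therefore $x^2(3y^2-3ey+e^2-e)$. If $e=3$, it vanishes for $y=1,2$, and the total is $-2m$. If $e=2$, it is $-x^2$ for $y=1$ and $2x^2$ for $y=2$, and the total is $-4m+(4-n)x^2$.
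\end{proof}

\section{Homogeneous spaces of classical type}\label{sec:classical}

\begin{prop}\label{prop:classicalF2}
Theorem~\ref{thm:F2} holds in types $A$, $B$, $C$ and $D$.
\end{prop}

\begin{proof}
For $A_n/P^k$ the branches give $\PP^{k-1}$ and $\PP^{n-k}$. By \eqref{eq:long}, $d=n-1$ and
\begin{equation}\label{eq:A}
\delta_{k-1}=2k-n+1\quad(k>1),\qquad \delta_{k+1}=n-2k+3\quad(k<n).
\end{equation}
By symmetry we may assume that $n\geq 2k-1$. Then $\F_2$ holds exactly when $k=1$ or $n\le2k$.

The spaces $B_n/P^n$ and $C_n/P^n$ satisfy $\F_2$ by Lemma~\ref{lem:multiple}. So does $D_n/P^n\cong D_n/P^{n-1}$ ($n\geq4$), because $Y_{n-2}\cong\Gr(2,n)$ gives
\begin{equation}\label{eq:D}
d=2n-4,\qquad h_{n-2}=n,\qquad\delta_{n-2}=4 .
\end{equation}

In all remaining cases $\alpha=\eps_k-\eps_{k+1}$ in the usual coordinates, with $k\le n-2$ in type $D$. The set $\Psi$ consists of the $k-1$ roots $\eps_i-\eps_k$, $i<k$, and of a set $\Psi'$. The latter contains the roots $\eps_{k+1}\pm\eps_i$, $i>k+1$, together with $\eps_{k+1}$ in type $B$ and $2\eps_{k+1}$ in type $C$. We have $x_\beta=2$ for $\beta=2\eps_{k+1}$, and $x_\beta=1$ otherwise. Thus
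\[
\sum_{\Psi'}x_\beta^2=q,\qquad\sum_{\Psi'}x_\beta\beta=q\,\eps_{k+1},\qquad\text{where }
q=\begin{cases}2n-2k-1&\text{in type }B,\\ 2n-2k+2&\text{in type }C,\\ 2n-2k-2&\text{in type }D.\end{cases}
\]
It follows that $d=k-1+q$, and that $h_{k-1}=k$ if $k>1$. For a neighbor $j>k$ we have $m_j=\pd_j\eps_{k+1}$, so $h_j=m_jq$. Therefore
\[
\delta_{k-1}=k-q+1\quad(k>1),\qquad\delta_j=m_j(q-k+1)\quad(j>k).
\]
So $\F_2$ holds exactly when $k=1$ or $q=k$. The equation $q=k$ reads $2n=3k+1$, $2n=3k-2$ and $2n=3k+2$ in types $B$, $C$ and $D$, respectively.
\end{proof}

\begin{prop}\label{prop:classicalF3}
Theorem~\ref{thm:F3} holds in types $A$, $B$, $C$ and $D$.
\end{prop}

\begin{proof}
For $k=1$, and for $k=n$ in type $A$, the space $X$ is a projective space or a quadric, and \eqref{eq:PQ} applies. Lemma~\ref{lem:multiple} covers $B_n/P^n$ and $C_n/P^n$. For $D_n/P^n$ we use Lemma~\ref{lem:simple} with $j=n-2$ and $l=n-1$. By \eqref{eq:A} and \eqref{eq:D}, it gives the value $3(6-n)+(2n-2-3n)=16-4n\le0$.

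Suppose now that $k$ is not an end node and that $X$ satisfies $\F_2$. Take $l=k-1$ and $j=k+1$. Then $m_l=m_j=1$: the only possible exception is $B_n/P^{n-1}$, where $q=1\ne k$. As $l$ and $j$ lie on different branches, \eqref{eq:leibniz} gives, for $\beta\in\Psi$,
\[
[\beta,\beta]=0,\qquad[\alpha,\beta]=-y_\beta,\qquad[\alpha,\alpha]=2,\qquad\text{where }y_\beta=\pd_l\beta+\pd_j\beta .
\]
The term of $\beta$ in \eqref{eq:ch3} is $x_\beta(2x_\beta^2-3x_\beta y_\beta)$, which is at most $2x_\beta^2-3x_\beta y_\beta$. Indeed, either $x_\beta=1$, or $\beta=2\eps_{k+1}$ and $x_\beta=y_\beta=2$. Condition $\F_2$ says that $2h_l$ and $2h_j$ are at least $d+1$. Since $d\ge2$, we conclude that
\[
6\ch_3(X)\cdot X(s_ls_js_k)\le4+2d-3(h_l+h_j)\le1-d<0.\qedhere
\]
\end{proof}

\section{Homogeneous spaces of exceptional type}\label{sec:exceptional}

Let $G$ be of exceptional type. The next two propositions complete the proofs of Theorems~\ref{thm:F2} and~\ref{thm:F3}.

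\begin{prop}
If $k$ is not an end node, then $G/P^k$ does not satisfy $\F_2$.
\end{prop}

\begin{proof}
We exhibit a neighbor $j$ with $\delta_j\le0$. When $\alpha$ is long, \eqref{eq:long} gives the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|ccc|c}
X&\text{branches}&d&j&m_j&h_j&\delta_j\\ \hline
E_n/P^3&\PP^1,\ \Gr(2,n-1)&2n-5&1&1&2&9-2n\\
E_n/P^4&\PP^1,\ \PP^2,\ \PP^{n-4}&n-1&2&1&2&5-n\\
E_n/P^5&\PP^{n-5},\ \Gr(2,5)&n+1&6&1&n-4&n-9\\
E_n/P^6\ (n=7,8)&\PP^{n-6},\ D_5/P^5&n+4&7&1&n-5&n-14\\
E_8/P^7&\PP^1,\ E_6/P^6&17&8&1&2&-13\\
F_4/P^2&\PP^2,\ \PP^1&3&3&2&3&0
\end{array}
\]
The remaining space is $F_4/P^3$. There $\Psi=\{\alpha_2,\alpha_1+\alpha_2,\alpha_4\}$, with $x_\beta=2,2,1$. So $d=9$, $h_4=2$, $m_4=1$ and $\delta_4=-5$.
\end{proof}

\begin{prop}
If $k$ is an end node, then $G/P^k$ satisfies $\F_2$ but not $\F_3$.
\end{prop}

\begin{proof}
Type $G_2$ is covered by Lemma~\ref{lem:multiple}, and $E_6/P^6\cong E_6/P^1$. In the other cases with $\alpha$ long we apply \eqref{eq:long} and Lemma~\ref{lem:simple}, with $\mu=1$ in type $E$ and $\mu=2$ in type $F$. The last column below is $6\ch_3(X)\cdot X(s_ls_js_k)$.
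\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l|cc|c|c|c}
X&j,l&Y_j&d&h_j&\delta_j(X)&\delta_l(Y_j)&6\ch_3\\ \hline
E_n/P^1&3,4&D_{n-1}/P^{n-1}&\frac{(n-1)(n-2)}2&2n-4&\frac{(n-2)(9-n)}2&4&\frac{(n-6)(n-9)}2\\
E_n/P^2&4,3&A_{n-1}/P^3&3n-9&n&9-n&8-n&17-3n\\
E_7/P^7&6,5&E_6/P^6&16&12&8&6&0\\
E_8/P^8&7,6&E_7/P^7&27&18&9&8&-1\\
F_4/P^1&2,3&C_3/P^3&6&4&2&2&-2
\end{array}
\]
The five entries $\delta_l(Y_j)$ come, in order, from \eqref{eq:D}, from \eqref{eq:A}, from the first row with $n=6$, from the third row, and from Lemma~\ref{lem:multiple}. In each row $\delta_j(X)>0$ and the last entry is at most $0$.

Finally, let $X=F_4/P^4$, so that $j=3$ and $m_3=1$. The branch has type $B_3$, and we write its simple roots as $\alpha_1=\eps_1-\eps_2$, $\alpha_2=\eps_2-\eps_3$, $\alpha_3=\eps_3$. Then $\Psi$ consists of the three roots $\eps_a$, with $x_\beta=1$, and the three roots $\eps_a+\eps_b$, with $x_\beta=2$. Putting $\sigma=\eps_1+\eps_2+\eps_3$, we have
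\[
d=15,\qquad\sum_\Psi x_\beta^3=27,\qquad\sum_\Psi x_\beta\beta=5\sigma,\qquad\sum_\Psi x_\beta^2\beta=9\sigma .
\]
Hence $h_3=10$ and $\delta_3=5>0$. Now take $l=2$. For $\beta=\sum b_a\eps_a$, formula \eqref{eq:leibniz} gives $[\beta,\beta]=4b_2b_3$, $[\alpha,\beta]=-b_2-b_3$ and $[\alpha,\alpha]=1$. By \eqref{eq:ch3},
\[
6\ch_3(X)\cdot X(s_2s_3s_4)=2+3\cdot8-3\cdot18+27=-1.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:F4}
Since our conclusion for $X=F_4/P^1$ contradicts \cite[\S5.2]{ABC}, we confirm it directly. In a suitable orthonormal basis $e_0,\dots,e_3$, the roots of $F_4$ are $\pm2e_a$, $\pm e_a\pm e_b$ and $\pm e_0\pm e_1\pm e_2\pm e_3$. The first fundamental weight is the highest root $2e_0$, so $H=c(2e_0)$. The fifteen roots in $\Phi_X$ are
\[
2e_0,\qquad e_0\pm e_a\quad(a=1,2,3),\qquad e_0\pm e_1\pm e_2\pm e_3 .
\]
Summing their squares gives
\[
p_2=8e_0^2+10\,(e_0^2+e_1^2+e_2^2+e_3^2).
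\]
The second summand is $W$-invariant, so $c$ kills it by fact (2) of Section~\ref{sec:background}. Thus $\ch_2(X)=H^2$, which is positive.

The argument in \cite{ABC} relies on the last sentence of \cite[Theorem 3.2]{ABC}, according to which $H_x\subset\PP(T_xX)$ is minimally embedded only in simply laced types. This fails for $F_4/P^1$. The node $1$ is joined to its neighbor by a simple edge, and $H_x=C_3/P^3$ is embedded by the ample generator of its Picard group.
\end{rem}

\end{document}
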